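\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\Sym}{\mathop{\rm Sym}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2cm}
\begin{center}
{\large\bf On the dynamics of the Heisenberg chain with elliptic
exchange and moving sites}\\
\vspace*{1.5cm}
Abstract
\end{center}
\vspace*{.5cm}
The time-dependent Schr\"odinger equation for $N$ spins of $su(K)$ with
elliptic exchange is solved when the sites move along an arbitrary trajectory
of the classical elliptic Calogero-Moser system. The $M$-magnon wave functions
are residues of products of $M$ Bloch solutions to a one-particle equation and
one Bloch solution to the $M$-particle quantum Calogero-Moser problem. With
generalized Bloch functions admitted, the construction is proved to give all
solutions, for every trajectory and every Young diagram. For generic initial
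velocities a basis is obtained from explicit Bethe equations with roots on the
classical spectral curve. Inozemtsev's eigenvectors correspond to spin 1/2 and
sites at rest.

\newpage
Solvable spin chains with long-range exchange are closely tied to integrable
systems of particles on a line. The standard isotropic example is the chain of
Inozemtsev [1], which interpolates between the models of Bethe [2] and of
Haldane and Shastry [3]. Up to normalization and a constant in each multiplet,
its Hamiltonian is the case $q_j=j$ of
$${\cal H}=\sum_{1\le j<l\le N}\wp(q_j-q_l)({\cal P}_{jl}-1).\eqno(1)$$
Here ${\cal P}_{jl}$ permutes two factors of $({\mathbb C}^K)^{\otimes N}$, and
the Weierstrass function $\wp$ has the period lattice
$\Lambda={\mathbb Z}N+{\mathbb Z}\omega$, ${\rm Im}\,\omega>0$.

The points $q_j=j$ form an equilibrium of the Calogero-Moser system [4]
$$\ddot q_j=-\sum_{l\ne j}\wp'(q_j-q_l),\eqno(2)$$
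and the chain arises when particles with spin are frozen there [5]. If they are
allowed to move, the semiclassical limit of the operator
$\frac12\sum\hat p_j^2+\sum_{j<l}(1+\hbar{\cal P}_{jl})\wp(q_j-q_l)$ gives (2)
for the coordinates and, up to a scalar phase,
$$i\partial_t\Psi={\cal H}(q(t))\Psi\eqno(3)$$
for the spins. Liashyk, Reshetikhin and Sechin [6] developed the theory of such
hybrid systems, with the trigonometric version of (2-3) as an example.

The known exact results concern mostly sites at rest. For spin 1/2, Inozemtsev
[7] constructed $M$-magnon eigenvectors from double quasiperiodic
eigenfunctions of the $M$-particle quantum Calogero-Moser operator, and
conjectured that they are complete. He made the Bethe equations explicit in [8]
using the formulas of Felder and Varchenko [9]. Klabbers and Lamers [10] refined
this solution and analysed its completeness for $M=2$. Chalykh [11] found
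commuting Hamiltonians for all $K$. For moving sites we know only of the
one-magnon solutions, which are contained in Krichever's Lax pair [12], and of
the free-fermion states built from them.

In this Letter the correspondence of [7] is extended to all trajectories of (2)
and to all $K$, and is proved to be complete. Throughout, $q(t)$ is a real or
complex solution to (2) on a time interval containing $0$, the points $q_j(t)$
are distinct modulo $\Lambda$, and
$$v_j=-i\dot q_j .$$

Since (1) commutes with $su(K)$, it suffices to consider highest-weight states.
Their weights are Young diagrams $\lambda=(N-M,\nu_1,\nu_2,\dots)$, where $\nu$
has $M$ boxes and $\nu_1\le N-M$. We leave out the trivial case $M=0$. Let $V$
be the irreducible representation of $S_M$ with diagram $\nu$, and let $P_{ab}$
be the transpositions acting in it. By Schur-Weyl duality, the states of weight
$\lambda$ are the $V$-valued functions of $M$ distinct sites
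$n=(n_1,\dots,n_M)$ such that
$$\Psi(..n_b..n_a..)=P_{ab}\Psi(..n_a..n_b..),\qquad
\sum_{s}\Psi(n^{a\to s})=0.\eqno(4)$$
In $n^{a\to s}$ the entry $n_a$ is replaced by $s$, and $s$ runs over all sites
other than the $n_b$ with $b\ne a$. These functions form a space $X_\lambda$
whose dimension $d_\lambda$ is the number of standard tableaux of shape
$\lambda$. For spin 1/2 one has $\nu=(M)$ and $P_{ab}=1$. Equation (3) becomes
$$i\dot\Psi(n)=\sum_a\sum_{s\notin n}\wp(q_{n_a}-q_s)
[\Psi(n^{a\to s})-\Psi(n)]
+\sum_{a<b}\wp(q_{n_a}-q_{n_b})(P_{ab}-1)\Psi(n).\eqno(5)$$

We shall solve (5) in terms of two continuum problems, for a scalar function
$\psi(x)$ and a $V$-valued function $\chi(y_1,\dots,y_M)$:
$$i\partial_t\psi={\sf L}\psi,\qquad
{\sf L}=\frac12\partial_x^2-\sum_{j=1}^N\wp(x-q_j(t)),\eqno(6)$$
$$i\partial_t\chi={\sf H}\chi,\qquad
{\sf H}=-\frac12\sum_{a=1}^M\partial_{y_a}^2
+\sum_{a<b}\wp(y_a-y_b)(1+P_{ab}).\eqno(7)$$
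The second one does not involve the trajectory. For spin 1/2, ${\sf H}$ is the
operator used in [7].

The solutions are sought in classes defined by local conditions of the kind
known from [12,13]. Let ${\cal W}$ consist of the meromorphic functions $\psi$
with at most simple poles at the points of $q_j+\Lambda$ and no others, such
that in the local coordinate $\xi$ centred at each of these points
$$\psi=c_{-1}\xi^{-1}+c_0+c_1\xi+\dots,\qquad c_0=v_jc_{-1}.\eqno(8)$$
Let ${\cal Q}$ consist of the meromorphic functions $\chi$ with at most simple
poles on the hyperplanes $y_a-y_b=\Omega\in\Lambda$ and no others, such that
$$\chi=\chi_{-1}r^{-1}+\chi_0+\chi_1r+\chi_2r^2+\dots,\qquad
P_{ab}\chi_{-1}=\chi_{-1},\quad P_{ab}\chi_0=-\chi_0.\eqno(9)$$
The expansion is in $r=y_a-y_b-\Omega$, with $y_a+y_b$ and the other
coordinates fixed. A {\it Bloch} function is one that acquires a constant
multiplier when any argument is shifted by a period. A {\it generalized Bloch}
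function is one whose shifts by periods span a finite-dimensional space.

The ansatz for the spin wave function is
$$\Psi(n)=\Sym\Big[\chi(q_{n_1},\dots,q_{n_M})
\prod_{a=1}^M\res_{x=q_{n_a}}\psi_a(x)\Big].\eqno(10)$$
Here $\psi_a\in{\cal W}$ and $\chi\in{\cal Q}$ are Bloch solutions to (6) and
(7), and the multipliers of $\chi$ in $y_a$ are inverse to those of $\psi_a$.
The symbol $\Sym$ denotes the sum over $S_M$, where the transposition $(ab)$
interchanges the arguments with labels $a,b$ and applies $P_{ab}$.

To include degenerate cases, let us call a $V$-valued meromorphic function
$F(x,y)$ on ${\mathbb C}^{2M}$ a {\it kernel} if
\begin{itemize}
\item it belongs to ${\cal W}$ in each $x_a$ and to ${\cal Q}$ in $y$;
\item it is unchanged when $x_a$ and $y_a$ are shifted by the same period;
\item interchanging $(x_a,y_a)$ with $(x_b,y_b)$ multiplies it by $P_{ab}$.
\end{itemize}
Denote the space of kernels by ${\cal K}$, and for distinct $n_a$ put
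$$({\sf R}F)(n)=\res_{x_1=q_{n_1}}\cdots\res_{x_M=q_{n_M}}
F(x_1,\dots,x_M,q_{n_1},\dots,q_{n_M}).\eqno(11)$$
The ansatz (10) is ${\sf R}F$ for the kernel
$F=\Sym[\chi(y)\prod_a\psi_a(x_a)]$. The results are as follows.

\medskip
(A) {\it ${\sf R}$ maps ${\cal K}$ to $X_\lambda$. If $F(t)$ is a kernel at each
time and $i\partial_tF=({\sf H}+\sum_a{\sf L}_a)F$, where ${\sf L}_a$ acts on
$x_a$, then ${\sf R}F$ solves (5). In particular, (10) solves (4-5).}

\medskip
(B) {\it For all distinct positions and all velocities, the map
${\sf R}:{\cal K}\to X_\lambda$ is bijective. Along any trajectory, every
solution to (4-5) is a finite sum of expressions (10) formed from generalized
Bloch solutions to (6) and (7).}

\medskip
(C) {\it For any $q(0)$ and all $\dot q(0)$ outside an algebraic hypersurface,
the Bethe equations (18), (19), (21) below have $d_\lambda$ solutions for which
the functions (10) form a basis of the solutions to (4-5).}

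\medskip
The proof of (A) rests on a local property of kernels. For $a\ne b$ and any
$j$, the function
$$G=(x_a-q_j)(x_b-q_j)(y_a-y_b)F\eqno(12)$$
vanishes with its first derivatives at $x_a=x_b=y_a=y_b=q_j$. To see this, let
$D=(\partial_{y_a}-\partial_{y_b})G$. At $y_a=y_b$, condition (9) gives
$P_{ab}G=G$ and $P_{ab}D=-D$. If also $x_a=x_b$, the symmetry of $F$ gives
$P_{ab}G=-G$ and $P_{ab}D=D$. Hence $G$ and $D$ vanish on this subspace, and so
do $\partial_{y_a}G$ and $\partial_{y_b}G$. At the point in question (8) gives
$\partial_{x_a}G=v_jG=0$, and the same holds for $x_b$.

Now fix $n$ and $a$. For each $b\ne a$ take the residue of $F$ at $x_b=q_{n_b}$
and set $y_b=q_{n_b}$. Then set $x_a=y_a=x$. The result $g_a(x)$ is an elliptic
function. By the property of (12) it is regular at the points $q_{n_b}$,
$b\ne a$. At any other $q_s$ it has at most a simple pole, with residue
$\Psi(n^{a\to s})$, where $\Psi={\sf R}F$. The residue theorem for $g_a$ gives
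the second relation in (4), and the first follows from the symmetry of $F$.

As in [7], the hopping term is summed by means of an auxiliary elliptic
function. The residue theorem for $\wp(x-q_{n_a})g_a(x)$ reads
$$\sum_{s\notin n}\wp(q_{n_a}-q_s)\Psi(n^{a\to s})=-\gamma_a,\qquad
\gamma_a=\Big(c_1+v_{n_a}\partial_{y_a}c_{-1}
+\frac12\partial_{y_a}^2c_{-1}\Big)\Big|_{y_a=q_{n_a}}.\eqno(13)$$
Here $\gamma_a$ is the coefficient of $x-q_{n_a}$ in $g_a$, and $c_{\pm1}$ are
the coefficients (8) in $x_a$ at $q_{n_a}$, taken before setting $y_a=x_a$.

On the other hand, for any $\psi$ with a simple pole at $q_j(t)$ one finds,
using $i\dot q_j=-v_j$,
$$(i\partial_t-{\sf L})\psi=\frac{c_0-v_jc_{-1}}{\xi^2}
+\frac{i\dot c_{-1}+c_1+U_jc_{-1}}{\xi}
+(i\dot c_0+v_jc_1+U_jc_0+U_j'c_{-1})+O(\xi),\eqno(14)$$
where $U_j=\sum_{l\ne j}\wp(q_j-q_l)$ and $U_j'=\sum_{l\ne j}\wp'(q_j-q_l)$.
Let us differentiate (11) in time. The operator ${\sf L}_a$ contributes
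$-c_1-U_{n_a}c_{-1}$, the motion of the point $y_a=q_{n_a}$ contributes
$-v_{n_a}\partial_{y_a}c_{-1}$, and the remaining terms come from ${\sf H}$.
Thus
$$i\dot\Psi(n)=-\sum_a[\gamma_a+U_{n_a}\Psi(n)]
+\sum_{a<b}\wp(q_{n_a}-q_{n_b})(1+P_{ab})\Psi(n).\eqno(15)$$
Substitution of (13) turns (15) into (5), which proves (A).

Next we check that generalized Bloch functions in ${\cal Q}$ and ${\cal W}$ can
be evolved within these classes. Fix polynomial equations for the shifts by $N$
and $\omega$ in each variable. The functions which obey them and have poles of
bounded order on the given divisors are sections of a vector bundle on a compact
torus. They therefore form a finite-dimensional space.

Near a hyperplane $r=0$, the singular part $-\partial_r^2+(1+P_{ab})r^{-2}$ of
${\sf H}$ sends (9) to $(1+P_{ab})\chi_1r^{-1}+(P_{ab}-1)\chi_2+O(r)$, which
again obeys (9). The rest of ${\sf H}$ is regular, has no derivatives in $r$,
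and commutes with the reflection $r\to-r$ combined with $P_{ab}$. So it also
preserves (9). Hence $e^{-it{\sf H}}$ is defined on generalized Bloch functions
in ${\cal Q}$.

For (6) the argument is a version of Krichever's [12]. Let ${\cal E}_1(t)$ and
${\cal E}_2(t)$ be the spaces of functions which obey the shift equations and
have poles of order at most 1 and 2 at $q_j(t)+\Lambda$. The corresponding
bundles on the torus are iterated extensions of line bundles of positive degree.
By the Riemann-Roch theorem these spaces have constant dimension, so they depend
smoothly on $t$. Let $\Delta\psi$ be the collection of the numbers
$c_0-v_jc_{-1}$ at all poles. By (14), for $\psi(t)\in{\cal E}_1(t)$ it
represents the class of $(i\partial_t-{\sf L})\psi$ in ${\cal E}_2/{\cal E}_1$.
Choose a smooth linear lifting $J$ of such classes to ${\cal E}_2$. Then
$$(i\partial_t-{\sf L})\psi=J\Delta\psi\eqno(16)$$
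is a linear ordinary differential equation in ${\cal E}_1(t)$. By (2),
$i\dot v_j=-U_j'$. So the constant term of (14) minus $v_j$ times its residue
equals $(i\,d/dt+U_j)(c_0-v_jc_{-1})$. It follows from (16) that $\Delta\psi$
obeys a linear homogeneous equation, and stays zero if it is zero initially.
Thus every generalized Bloch function in ${\cal W}$ has a unique evolution by
(6) within ${\cal W}$ and the given shift equations. Both evolutions commute
with shifts by periods.

Let us now write the Bethe equations. Let $\theta$ be the odd theta function
with
$$\theta(x+N)=-\theta(x),\quad
\theta(x+\omega)=-e^{-2\pi i(x+\omega/2)/N}\theta(x),\quad\theta'(0)=1,$$
and put $\rho=\theta'/\theta$, $\phi(x,z)=\theta(z-x)/(\theta(x)\theta(z))$.
The space $V$ is the subspace of weight $(1,\dots,1)$ in the irreducible
$gl_M$-module with highest vector $|\nu\rangle$. On it the matrix units obey
$e_{ab}e_{ba}=1+P_{ab}$. Write $\nu-(1,\dots,1)=\alpha_1+\dots+\alpha_m$ as a
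sum of simple roots, with repetitions, and let $f_p$ be the lowering operator of
the root $\alpha_p$. We use the following theorem of Felder and Varchenko [9].
The function
$$\chi(y)=e^{-(k,y)}\sum_{\sigma\in S_m}\prod_{p=1}^m
\phi\big(u_{\sigma p}-u_{\sigma(p+1)},
(\alpha_{\sigma1}+\dots+\alpha_{\sigma p},y)\big)\,
f_{\sigma1}\cdots f_{\sigma m}|\nu\rangle,\eqno(17)$$
where $u_{\sigma(m+1)}=0$, obeys ${\sf H}\chi={\sf E}\chi$ for some ${\sf E}$,
provided that the $u_p$ are distinct and nonzero modulo $\Lambda$ and
$$(\nu,\alpha_p)\rho(u_p)-\sum_{p'\ne p}(\alpha_p,\alpha_{p'})\rho(u_p-u_{p'})
+(k,\alpha_p)=0,\qquad p=1,\dots,m.\eqno(18)$$
The eigenvalue is given explicitly in [9].

The function (17) belongs to ${\cal Q}$. Its apparent poles off the hyperplanes
$y_a-y_b\in\Lambda$ cancel, since the Laplacian would raise their order. On
these hyperplanes the two leading orders of the eigenvalue equation give a pole
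of order at most one and the relations (9). The multipliers of $\chi$ in $y_a$
are inverse to those of $e^{k_ax}\phi(x,z_a)$, where
$$(z_1,\dots,z_M)=-\sum_pu_p\alpha_p.\eqno(19)$$

Following [12], we look for $\psi_a$ in the form
$$\psi_a=e^{k_ax}\Big[C_0+\sum_jC_j\big(\phi(x-q_j,z_a)+z_a^{-1}\big)\Big],
\qquad z_aC_0+\sum_jC_j=0,$$
which remains meaningful at $z_a=0$. Condition (8) becomes
$$C_0+\big(k_a-v_j-\rho(z_a)+z_a^{-1}\big)C_j
+\sum_{l\ne j}\big(\phi(q_j-q_l,z_a)+z_a^{-1}\big)C_l=0.\eqno(20)$$
These linear equations have a nonzero solution if
$$\theta(z_a)\det\Big[\big(k_a-v_j-\rho(z_a)\big)\delta_{jl}
+(1-\delta_{jl})\phi(q_j-q_l,z_a)\Big]=0,\qquad a=1,\dots,M,\eqno(21)$$
where the left-hand side is extended to $z_a\in\Lambda$ by continuity. This says
that each $(k_a,z_a)$ lies on the spectral curve of the classical system (2).
Since the multipliers do not change in time, it is enough to solve (18), (19),
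(21) at $t=0$.

The proof of completeness has three steps. We show that ${\sf R}$ is injective,
construct $d_\lambda$ kernels at large velocities, and then continue them to all
velocities.

For the first step, put $w=x-y$ and expand a kernel as
$F=\sum_{d\ge0}F_d(x,w)$, with $F_d$ homogeneous of degree $d$ in $w$. Each
$F_d$ has the symmetry of $F$ and is elliptic in every $x_a$. Its poles have
order at most 1 at $x_a=q_j$ and at most $d+1$ at $x_a=x_b$. So $F_d$ ranges
over a finite-dimensional space which does not depend on $v$. If the Laurent
coefficients at $x_a=q_j$ are now taken at fixed $w$, condition (8) reads
$$(\partial_{w_a}-v_j)c_{-1}+c_0=0.\eqno(22)$$
Let $X=x_a-x_b$ and $\eta=w_a-w_b$, so that $r=X-\eta$ and
$2\partial_\eta=\partial_{w_a}-\partial_{w_b}$. Condition (9) says that each
homogeneous term of $rF$ is regular at $X=0$, and that
$$(1-P_{ab})\,rF=0,\qquad(1+P_{ab})\,\partial_\eta(rF)=0
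\qquad{\rm at}\quad X=\eta.\eqno(23)$$
Collect into one group the terms of degree $d$ in the regularity condition and
in the first equation (23), together with the terms of degree $d-1$ in (22) and
in the second equation (23). This group has the form
$${\cal A}_dF_d+{\cal B}_dF_{d-1}+\dots=0,\eqno(24)$$
where the dots contain $F_{d-2},\dots,F_0$. The linear map ${\cal A}_d$ is
independent of $v$, and the other maps depend on $v$ polynomially. We claim the
following, for every $v$.

\medskip
$(*)$ {\it Suppose that ${\cal A}_dF_d=0$ and
${\cal A}_{d+1}F_{d+1}+{\cal B}_{d+1}F_d=0$. If $d=0$, suppose also that the
$M$-fold residues of $F_0$ at distinct points $q_{n_a}$ vanish. Then $F_d=0$.}

\medskip
The first hypothesis says that the pole of $F_d$ at $X=0$ is at most simple, and
that its residue $\beta$ obeys $P_{ab}\beta=\beta$ and $\partial_\eta\beta=0$.
Symmetry gives $\beta(\eta)=-P_{ab}\beta(-\eta)$. Hence $\beta=0$, and $F_d$ has
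poles only at the points $x_a=q_j$. By (22), its residue in $x_a$ does not
depend on $w_a$.

The two lowest terms of $rF$ are $XF_d$ and $XF_{d+1}-\eta F_d$. So $F_{d+1}$
has at most a simple pole at $X=0$. For its residue $\beta_{ab}$, the second
hypothesis gives $P_{ab}\beta_{ab}=\beta_{ab}$ and
$$(\partial_{w_a}-\partial_{w_b})\beta_{ab}
=(1+P_{ab})F_d\big|_{x_a=x_b}.\eqno(25)$$
By symmetry $\beta_{ab}$ is odd in $\eta$, so (25) determines it.

Assume that $F_d\ne0$. Let $\ell\ge0$ be the largest number such that some
$\ell$-fold residue of $F_d$ is nonzero. By symmetry we may take this residue in
$x_1,\dots,x_\ell$. Denote the operation by ${\cal R}$ and put
$g={\cal R}F_d$. Then $g$ is independent of $w_1,\dots,w_\ell$. It is also
independent of the remaining $x_a$, being elliptic and free of poles in them.

Suppose that $\ell<M$. For each $a>\ell$, write down the vanishing sum of the
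residues of $F_{d+1}$ in $x_a$ and apply ${\cal R}\partial_{w_a}$ to it. Then
add these identities. There are three kinds of terms.
\begin{itemize}
\item By (22), each pole $x_a=q_j$ contributes $-g$.
\item For $a>b>\ell$, (25) shows that
${\cal R}\beta_{ab}=-{\cal R}\beta_{ba}$ is independent of $x$. The two terms of
this pair contribute $(1+P_{ab})g$ together.
\item Let $a>\ell\ge b$. Since all $(\ell+1)$-fold residues vanish,
${\cal R}(F_d|_{x_a=x_b})=g+P_{ab}\tilde g$, where the tilde interchanges $w_a$
and $w_b$. Let $I$ be a primitive of $g$ in $w_a$ which is independent of $w_b$.
The odd solution to (25) is ${\cal R}\beta_{ab}=(1+P_{ab})(I-\tilde I)$, and it
contributes $(1+P_{ab})g$.
\end{itemize}
Altogether,
$$\sum_{a>\ell}\Big[N-\sum_{b<a}(1+P_{ab})\Big]g=0.\eqno(26)$$
The Jucys-Murphy operators $\sum_{b<a}P_{ab}$ are Hermitian. Their eigenvalues
are contents of boxes of $\nu$ [14], and so do not exceed $\nu_1-1$. Each
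bracket in (26) is therefore at least $N-M-\nu_1+2\ge2$. This forces $g=0$, a
contradiction.

Thus $\ell=M$. Then $g$ is independent of $w$, so $d=0$. The vanishing property
of (12) was derived from the groups (24) with $d=0,1$ only, and so it holds
here. As $F_0$ has no pole at $x_a=x_b$, it shows that the double residue of
$F_0$ at $x_a=x_b=q_j$ is zero. Hence $g$ is a residue at $M$ distinct points,
contrary to the last hypothesis. This proves $(*)$. Applied to the lowest
nonzero term of a kernel, $(*)$ shows that ${\sf R}$ is injective. In particular
$\dim{\cal K}\le d_\lambda$.

For the second step we use a hierarchy of scales, in the manner of [15] and of
Theorem 5.3 in the second paper of [9]. Replace $v_j$ by $v_j+Y^j/\varepsilon$,
where $Y$ is large, and put $k=\kappa/\varepsilon$, $u=\varepsilon\tau$. Taking
$C_0=1$ and solving (20) for the $C_j$, one brings (21) to the form
$z_a=\varepsilon\sum_j(\kappa_a-Y^j)^{-1}+O(\varepsilon^2)$. The rescaled Bethe
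equations are holomorphic in $\varepsilon$, and at $\varepsilon=0$ they become
$$\frac{(\nu,\alpha_p)}{\tau_p}
-\sum_{p'\ne p}\frac{(\alpha_p,\alpha_{p'})}{\tau_p-\tau_{p'}}
+(\kappa,\alpha_p)=0,\qquad
\sum_{j=1}^N\frac1{\kappa_a-Y^j}=-\sum_p(\alpha_p)_a\tau_p.\eqno(27)$$

Take a standard tableau of shape $\lambda$, and let $j_1<\dots<j_M$ be its
entries below the first row. Replacing $j_a$ by $a$ gives a standard tableau of
shape $\nu$. Let $s_a$ be the row of the latter which contains $a$. In terms of
the unit vectors ${\bf e}_a$ we have
$\nu-(1,\dots,1)=\sum_a({\bf e}_{s_a}-{\bf e}_a)$. So the $\tau_p$ can be
labelled by pairs $(a,l)$ with $s_a\le l<a$, the corresponding root being
${\bf e}_l-{\bf e}_{l+1}$.

Extract the factor $Y^{j_a}$ from $\kappa_a$ and the factor $Y^{-j_a}$ from
$\tau_{(a,l)}$. After normalization the equations (27) are holomorphic in $1/Y$.
Consider those with label $a$ at $Y=\infty$. The variables with smaller labels
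drop out. The $\tau$'s with larger labels merge with the origin, and replace
$\nu$ by the diagram $\mu$ occupied by $1,\dots,a$. The system therefore splits
into $M$ independent ones. With the label $a$ omitted and $s=s_a$, they are
$$\frac{\mu_l-\mu_{l+1}}{\tau_l}+\frac1{\tau_l-\tau_{l-1}}
+\frac1{\tau_l-\tau_{l+1}}=\kappa\,\delta_{l,a-1}\quad(s\le l<a),\qquad
\frac{j_a-1}{\kappa}+\frac1{\kappa-1}=\tau_{a-1},\eqno(28)$$
where terms containing $\tau_{s-1}$ or $\tau_a$ are absent.

Put $h_l=\mu_s-\mu_{l+1}+l-s$. These numbers are positive for $s\le l<a$,
because $a$ occupies a corner of $\mu$. On eliminating $\tau_s,\tau_{s+1},\dots$
in turn, the first two terms of the $l$th equation become $h_l/\tau_l$, and one
obtains
$$\tau_l=\frac{h_l}{h_l+1}\,\tau_{l+1}\quad(l<a-1),\qquad
\tau_{a-1}=\frac{h_{a-1}}{\kappa},\qquad
\kappa=\frac{j_a-a-\mu_s+s}{j_a-a-\mu_s+s+1}.\eqno(29)$$
The first row of the tableau of shape $\lambda$ has $j_a-a$ entries smaller than
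$j_a$. As the tableau is standard, $j_a-a\ge\mu_s$, and so $0<\kappa<1$. Each
elimination uses a simple root, so the Jacobian of (28) is nonzero. By the
implicit function theorem, (29) extends to a nondegenerate solution to (27) for
large $Y$. With $Y$ fixed, this extends in turn to a solution to (18), (19),
(21) which is holomorphic in $\varepsilon$ for small $\varepsilon\ne0$.

We must check that the function (17) is not zero for this solution. As
$\varepsilon\to0$ at generic $y$, the vector $\varepsilon^me^{(k,y)}\chi$ tends
to $\Phi|\nu\rangle$, where
$$\Phi=\sum_{\sigma\in S_m}\prod_{p=1}^m
(\tau_{\sigma p}-\tau_{\sigma(p+1)})^{-1}f_{\sigma1}\cdots f_{\sigma m}.$$
For large $Y$ the leading terms are those in which the scales of the $\tau$'s do
not increase from left to right. Up to a power of $Y$, the limit of $\Phi$ is
therefore $\Phi_1\cdots\Phi_M$, where $\Phi_a$ is the same expression formed
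from the variables with label $a$. Let $|\mu\rangle\ne0$ be a highest vector of
weight $\mu$ for $gl_a$. For $s\le l<a$ one has the usual identity
$$e_{l,l+1}\Phi_a|\mu\rangle=\Big[\frac{\mu_l-\mu_{l+1}}{\tau_l}
+\frac1{\tau_l-\tau_{l-1}}+\frac1{\tau_l-\tau_{l+1}}\Big]
\Phi_a^{(l)}|\mu\rangle,\eqno(30)$$
where $\tau_l$ is deleted in $\Phi_a^{(l)}$. Indeed, inserting $\tau_l$ between
neighbours $\tau'$ and $\tau''$ multiplies a term by
$(\tau_l-\tau'')^{-1}-(\tau_l-\tau')^{-1}$, and (30) follows on summing by parts.

By (28) and (30), $\Phi_a|\mu\rangle$ is annihilated by $e_{l,l+1}$ for
$s\le l<a-1$, and this is obvious for $l<s$. Repeated use of (30) also gives
$$e_{s,s+1}\cdots e_{a-1,a}\Phi_a|\mu\rangle
=\prod_{l=s}^{a-1}\frac{h_l}{\tau_l}\,|\mu\rangle\ne0.$$
So $\Phi_a|\mu\rangle$ is a nonzero highest vector for $gl_{a-1}$, whose weight
is $\mu$ without the box $a$. Descending induction on $a$ gives
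$\Phi_1\cdots\Phi_M|\nu\rangle\ne0$, as required.

The numbers $j_a$ and the values of $\kappa$ in (29) determine the contents
$\mu_s-s$, and hence the tableau. Thus different tableaux give different sets
$\{\kappa_a\}$, and within each set the $\kappa_a$ are distinct. Since the $z_a$
are small, different $k_a$ give different multipliers. The $M!\,d_\lambda$ terms
of the kernels $\Sym[\chi\prod_a\psi_a]$ then have pairwise different
multipliers in $x$, and these $d_\lambda$ kernels are linearly independent.
Together with the first step, this shows that ${\sf R}$ is bijective for all
small $\varepsilon\ne0$.

For the third step put $Z=1/\varepsilon$, so that the given velocities
correspond to $Z=0$. Fix $\Psi\in X_\lambda$. For large $|Z|$ there is a unique
kernel $F(Z)$ with ${\sf R}F(Z)=\Psi$, and it is holomorphic in $Z$. We show by
induction that each $F_d(Z)$ is a polynomial in $Z$.

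Let $\pi$ be the projection onto the cokernel of ${\cal A}_{d+1}$, which does
not depend on $Z$. By (24) and the induction hypothesis, ${\cal A}_dF_d$ and
$\pi{\cal B}_{d+1}F_d$ are polynomials in $Z$. For $d=0$ the residues at
distinct points are also known, being equal to $\Psi$. By $(*)$, the linear map
which sends $F_d$ to these data is injective for {\it every} complex $Z$. A
polynomial matrix with this property has a polynomial left inverse, as its Smith
normal form shows. Hence $F_d(Z)$ is a polynomial.

Multiply $F(Z)$ by $\prod_{a,j}\theta(x_a-q_j)\prod_{a<b}\theta(y_a-y_b)$ and
expand the product in a Laurent series in $Z$. The coefficients of negative
powers are entire functions of $x$ and $w$ with zero Taylor series in $w$, so
they vanish. Thus $F(Z)$ extends holomorphically to all $Z$. The kernel
conditions and the equality ${\sf R}F=\Psi$ persist under this continuation.
Setting $Z=0$ proves that ${\sf R}$ is bijective for arbitrary velocities.

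To finish the proof of (B), let $T_a$ be the shift of $x_a$ by $N$ or by
$\omega$. Symmetric polynomials in $T_1,\dots,T_M$ act in the
finite-dimensional space ${\cal K}$, and each $T_a$ is a root of the monic
polynomial $\prod_b(T-T_b)$ in $T$. Hence all kernels obey polynomial equations
for the $T_a$. The same is true for the shifts of $y_a$, which act on them as
$T_a^{-1}$. It follows that ${\cal K}$ lies in a tensor product of
finite-dimensional spaces of generalized Bloch functions, one in ${\cal Q}$ and
$M$ in ${\cal W}$. Given $\Psi(0)$, take its kernel and evolve the factors by
(6) and (7). This evolution commutes with shifts and with $S_M$, so it gives a
kernel $F(t)$ at each time. By (A), ${\sf R}F(t)$ is the solution with the given
initial value.

To prove (C), use the variables $u_p$ and $k+\sum_p\rho(u_p)\alpha_p$. In these
variables, with $u_p$ taken modulo $\Lambda$, the Bethe equations define an
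algebraic variety over the space of velocities. The vanishing of (17) and the
coincidence of two sets of multipliers are algebraic conditions on it. Consider
the velocities for which there are $d_\lambda$ solutions with $\chi\ne0$ and
with $M!\,d_\lambda$ different sets of multipliers. By Chevalley's theorem they
form a constructible set. The second step shows that this set has interior
points, so it contains the complement of an algebraic hypersurface. For such
velocities the $d_\lambda$ kernels are independent, and (C) follows from (A) and
the injectivity of ${\sf R}$.

These results also determine the form of the spectrum. Let the trajectory be
periodic modulo $\Lambda$ with period $t_0$. The monodromy of (5) is the
restriction to ${\cal K}$ of the product of $e^{-it_0{\sf H}}$ and $M$
monodromies of (6). These operators commute with one another, with ${\sf H}$ and
with the shifts. Passing to their joint eigenvectors in the shift-invariant part
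of the tensor product above, one sees that every quasienergy has the form
$$E={\sf E}+\sum_{a=1}^M\epsilon_a\pmod{2\pi/t_0}.\eqno(31)$$
Here ${\sf H}\chi={\sf E}\chi$ and
$\psi_a(t_0)=e^{-i\epsilon_at_0}\psi_a(0)$ for some Bloch functions with
matching multipliers. Conversely, any such functions for which
$\Sym[\chi\prod_a\psi_a]\ne0$ give a nonzero Floquet solution (10).

For $q_j=j$ the same argument gives the energy levels in the form
${\sf E}+\sum_a\epsilon_a$, with ${\sf L}\psi_a=\epsilon_a\psi_a$. In this case
${\sf L}$ is, up to a constant, the Lam\'e operator with periods $1$ and
$\omega$. The residues of Hermite's solutions at the integers form a plane wave,
so for spin 1/2 formula (10) reduces to the ansatz of [7]. Statement (B) then
gives the completeness expected in [7], once generalized Bloch functions are
included, and extends it to all $K$.

In conclusion, the link between the elliptic spin chain and the quantum
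Calogero-Moser problem holds on the whole classical phase space. The plane waves
of the static chain are replaced by residues of the solutions to (6), while the
$M$-particle function $\chi$ obeys the same equation as before. The trajectory
enters the Bethe equations only through its spectral curve. Since (1) lies in
the group algebra of $S_N$ and all Young diagrams have been treated, the
solution applies to graded spins as well.

Two limitations remain. The ratio of the time scales in (2) and (3) is the one
fixed by the semiclassical limit, and other ratios are not covered. Also, for
exceptional initial data, which may include the equilibrium, we have not shown
that generalized Bloch functions can be avoided or that every function $\chi$
needed has the form (17). It would be of interest to settle this for real
trajectories and real $\wp$, where the evolution (3) is unitary.

\newpage
{\bf References}

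\begin{enumerate}
\item V.I. Inozemtsev. J. Stat. Phys. 59, 1143 (1990)
\item H. Bethe. Z. Phys. 71, 205 (1931)
\item F.D.M. Haldane. Phys. Rev. Lett. 60, 635 (1988); B.S. Shastry,
{\it ibid} 60, 639 (1988)
\item F. Calogero. Lett. Nuovo Cim. 13, 411 (1975); J. Moser. Adv. Math. 16,
197 (1975)
\item A.P. Polychronakos. Phys. Rev. Lett. 70, 2329 (1993); F. Finkel and
A. Gonz\'alez-L\'opez, arXiv:1405.7855
\item A. Liashyk, N. Reshetikhin and I. Sechin. {\it Quantum integrable systems
on a classical integrable background,} arXiv:2405.17865
\item V.I. Inozemtsev. J. Phys. A 28, L439 (1995), cond-mat/9504096
\item V.I. Inozemtsev. {\it Bethe-ansatz equations for quantum Heisenberg
chains with elliptic exchange,} math-ph/9911022
\item G. Felder and A. Varchenko. Int. Math. Res. Notices, no. 5, 221 (1995);
Compositio Math. 107, 143 (1997), hep-th/9511120 (the elliptic case is in
Section 7)
\item R. Klabbers and J. Lamers. Commun. Math. Phys. 390, 827 (2022),
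arXiv:2009.14513
\item O. Chalykh. {\it Integrability of the Inozemtsev spin chain,}
arXiv:2407.03276
\item I.M. Krichever. Funct. Anal. Appl. 14, 282 (1980)
\item O.A. Chalykh and A.P. Veselov. Commun. Math. Phys. 126, 597 (1990);
O. Chalykh, P. Etingof and A. Oblomkov, {\it ibid} 239, 115 (2003)
\item A.-A.A. Jucys. Rep. Math. Phys. 5, 107 (1974); G.E. Murphy. J. Algebra
69, 287 (1981)
\item N. Reshetikhin and A. Varchenko. {\it Quasiclassical asymptotics of
solutions to the KZ equations,} hep-th/9402126
\end{enumerate}

\end{document}
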